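\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\outp}{\mathrm{out}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Constant Approximation of Discrete Fr\'echet Distance\\ over Sliding Windows in Strongly Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ and $\sigma$ be two curves in an arbitrary metric space, subject to insertions and deletions of vertices at both ends of both curves. Sliding windows over two trajectories are a special case. For any fixed $\eps>0$, we present a deterministic data structure that decides, up to a constant factor, whether their discrete Fr\'echet distance exceeds a given threshold. Its worst-case update time is $O(m^\eps)$, where $m$ is the current size of the shorter curve. A constant approximation of the distance itself costs an extra factor logarithmic in the spread. To our knowledge, these are the first sublinear bounds for arbitrary curves.

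We also determine the cost of letting the windows jump. For any $\mu\le n$, two curves of size $n$ can be preprocessed in $O(n^{2+\eps}/\mu)$ time so that any two of their subcurves can be compared, up to a constant factor, in $O(\mu n^\eps)$ time. We prove unconditionally that this trade-off is optimal in general metric spaces, apart from the factors $n^\eps$.
\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} measures how similar two curves are while respecting the order of their points. It is widely used for trajectories and time series. Such data often arrive as streams, and one wants to compare the recent portions of two streams at every moment.

A \emph{curve} is a finite sequence of points, called vertices, in a metric space with distance $d$. Take nonempty curves $\tau=(v_1,\ldots,v_n)$ and $\sigma=(w_1,\ldots,w_m)$. A \emph{matching} is a sequence of index pairs from $(1,1)$ to $(n,m)$ in which every step increases one or both indices by one. Its cost is the largest $d(v_i,w_j)$ over its pairs. The \emph{discrete Fr\'echet distance} $d_F(\tau,\sigma)$ is the minimum cost of a matching. An \emph{update} inserts or deletes one vertex at either end of either curve. We study whether $d_F(\tau,\sigma)$ can be approximated after every update in much less than linear time.

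\head{Static algorithms.} Dynamic programming computes $d_F(\tau,\sigma)$ in $O(nm)$ time~\cite{EM94}. Under the Orthogonal Vectors Hypothesis, strongly subquadratic time is impossible~\cite{Bri14}, even for an approximation ratio below 3~\cite{BOS19}. Cheng, Huang and Zhang~\cite{CHZ25} obtained the first constant ratio in strongly subquadratic time. The ratio was lowered to $5+\eps$~\cite{LW26} and to $3+\eps$~\cite{HO26}. Huang, Wang and Zhang~\cite{HWZ26} then gave a deterministic constant approximation in $O(n^{1+\eps})$ time. Katz~\cite{Kat26} independently reached the exponent $3/2+\eps$.

\head{Dynamic algorithms and data structures.} Updates at the ends are a classical topic in string comparison~\cite{LMS98}. Under arbitrary edits, edit distance can be approximated within $n^{o(1)}$ in $n^{o(1)}$ time per edit~\cite{KMS23}, while exact dynamic time warping conditionally needs $n^{3/2-o(1)}$ time~\cite{BFH24}.

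Less is known for the Fr\'echet distance. Appending a vertex adds a row or column to the dynamic program, which takes linear time. Van der Hoog, Rotenberg and Wong~\cite{HRW} support extending and truncating a $c$-packed curve, but a query takes time at least linear in the size of the other curve. The subcurve queries of Driemel and Har-Peled~\cite{DH13} and the streaming oracles of Filtser and Filtser~\cite{FF21} also read the second curve in full. We know of no sublinear bound per update for two long arbitrary curves, for any constant ratio. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c}
Setting & Solution & Time per update and answer & Reference\\ \hline
appending only & exact & $O(n)$ & \cite{EM94}\\
recomputation & $(3+\eps)$-approx. & $\tilde O(nm^{2/3})$ & \cite{HO26}\\
recomputation & $O(1)$-approx. & $O(n^{1+\eps})$ & \cite{HWZ26}\\
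$\tau$ is $c$-packed & $(1+\eps)$-approx. & $\tilde O(cm/\eps)$ & \cite{HRW}\\
all four ends & $O(1)$-approx.\ decision & $O(m^\eps)$ & Theorem~\ref{thm:decide}\\
all four ends, spread $\Delta$ & $O(1)$-approx. & $O(m^\eps\log\Delta)$ & Theorem~\ref{thm:value}
\end{tabular}
\caption{Previous and new results, for $m\le n$. The notation $\tilde O$ hides logarithmic factors.}\label{tab}
\end{table}

\head{Our results.} Our main result is a deterministic data structure with $O(m^\eps)$ worst-case update time (Theorem~\ref{thm:decide}). Given a threshold $r$ in advance, it answers yes when $d_F(\tau,\sigma)\le r$ and no when $d_F(\tau,\sigma)>Cr$, where $C$ depends only on $\eps$. It makes no assumption on the curves or on the metric. Running it at all scales maintains the distance within a constant factor (Theorem~\ref{thm:value}). A ratio below 3 with strongly sublinear update time would contradict the static lower bound~\cite{BOS19}.

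Our second result concerns queries that name an arbitrary subcurve of each of two stored curves. We achieve preprocessing time $O(n^{2+\eps}/\mu)$ and query time $O(\mu n^\eps)$ for every $\mu\le n$ (Theorem~\ref{thm:sub}), and we prove a matching lower bound (Theorem~\ref{thm:lower}). The lower bound also shows that our main result cannot be extended to deleting a whole prefix or suffix in one operation. That would require $\Omega(\sqrt n)$ time in the worst case (Corollary~\ref{cor}).

Both upper bounds use a static subroutine (Lemma~\ref{lem:slab}) that is essentially known. It combines the surrogate subcurves of~\cite{CHZ25}, the left-to-right search for surrogates of~\cite{HO26,HWZ26}, and the recursive self-comparison of~\cite{HWZ26}. Appendix~\ref{app} gives a short proof in the form that we need.

\section{Background}

We assume that the distance between two points that have been presented to the algorithm can be evaluated in $O(1)$ time. Hidden constants may depend on $\eps$, and we absorb logarithmic factors by decreasing $\eps$. We write $|\tau|$ for the number of vertices of $\tau$ and $\tau[i,i']$ for $(v_i,\ldots,v_{i'})$. Recall that $d_F$ satisfies the triangle inequality.

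\head{Reachability tables.} The \emph{grid} of $\tau$ and $\sigma$ has a \emph{cell} $(i,j)$ in column $i$ and row $j$. The cell is \emph{$r$-free} if $d(v_i,w_j)\le r$. A \emph{path} is a sequence of cells with steps $(1,0)$, $(0,1)$ and $(1,1)$. It is an \emph{$r$-path} if all its cells are $r$-free. We write $p\to_r q$ if there is an $r$-path from cell $p$ to cell $q$. An $r$-path from the first cell of the grid to the last is an \emph{$r$-matching}.

Let $R$ be a rectangle of cells. Its \emph{entrances} are the cells on its left and bottom sides, and its \emph{exits} are the cells on its top and right sides. We order the entrances, and likewise the exits, by the value $i-j$. The following use of planarity is standard~\cite{AG95,CHZ25}.

\begin{lemma}\label{lem:cross}
Let $p,p'$ be entrances of $R$ and let $q_1\le q\le q_2$ be exits. If $p\to_r q_1$, $p\to_r q_2$ and $p'\to_r q$, then $p\to_r q$.
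\end{lemma}

\begin{proof}
Draw a path from an entrance to an exit with straight segments, and prolong it at both ends by rays of slope 1. The rays leave $R$ immediately. The result is the graph of a continuous function from $x+y$ to $x-y$. Hence two such paths whose starts and ends are in opposite orders, with ties allowed, meet inside $R$. No step has slope $-1$, so they share a cell. If $p'\le p$, the path from $p'$ to $q$ thus shares a cell with the path from $p$ to $q_1$. Otherwise it shares a cell with the path from $p$ to $q_2$. Switching paths at that cell gives $p\to_r q$.
\end{proof}

Reversing both curves gives the mirror image of the lemma, with entrances and exits exchanged.

Fix a set $I$ of entrances and a set $O$ of exits. A \emph{table} consists of a set $V\subseteq O$ and, for each $p\in I$, a possibly empty interval $J(p)$ of exits. It \emph{lists} the pair $(p,q)$ if $q\in V\cap J(p)$. It is \emph{$r$-sound} if $p\to_r q$ for every listed pair. Representations of this kind appear in~\cite{AG95,BKS15,HWZ26}.

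\begin{lemma}\label{lem:graph}
Let $N=|I|+|O|$. The directed graphs below have a separate node for each member of $I$ and for each member of $O$.
\begin{enumerate}
\item[(a)] Given a table, we can build in $\tilde O(N)$ time a graph in which $p\in I$ reaches $q\in O$ if and only if $(p,q)$ is listed.
\item[(b)] Let $H$ be a graph such that $p\to_r q$ whenever $p\in I$ reaches $q\in O$ in $H$. We can compute in $\tilde O(|H|)$ time an $r$-sound table that lists all pairs connected in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Build a balanced binary tree on $V$ with edges directed toward the leaves. Join each $p$ to $O(\log N)$ tree nodes whose leaves form $V\cap J(p)$.

(b) Let $V$ consist of the exits reachable from $I$. Let $J(p)$ extend from the smallest to the largest exit reachable from $p$. To find the smallest exits, search backward from the exits in increasing order without revisiting any node. The largest ones are found symmetrically. Soundness follows from Lemma~\ref{lem:cross}.
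\end{proof}

Part (b) does not increase $r$. We can therefore combine and compress tables any number of times without losing accuracy.

\head{Curve simplification.} We need a version of the greedy simplification of~\cite{DHW12} that tolerates updates. Fix $r>0$. We partition $\tau$ into consecutive nonempty \emph{runs}, each with a point called its \emph{anchor}. An inserted vertex joins the run at its end of the curve if it is within $2r$ of that run's anchor. Otherwise it starts a new run and becomes its anchor. A deleted vertex leaves its run, and an empty run is discarded. A run keeps its anchor even if that vertex is deleted. For a static curve, we insert the vertices from left to right.

The anchors form a curve $\hat\tau$. Let $\rho(i)$ be the index of the run containing $v_i$. An update takes $O(1)$ time and changes the number of runs by at most one.

\begin{lemma}\label{lem:runs}
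For all $i\le i'$:
\begin{enumerate}
\item[(a)] $d_F(\tau[i,i'],\hat\tau[\rho(i),\rho(i')])\le 2r$;
\item[(b)] if $d_F(\tau[i,i'],\zeta)\le r$ for a curve $\zeta$, then $\tau[i,i']$ meets at most $5|\zeta|$ runs.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), match every vertex to its anchor.

For (b), note that two runs become adjacent only when one of them is created. So consecutive anchors are more than $2r$ apart. Next, consider a run created at the right end. While an older run survives, this run is not the leftmost one. It therefore changes only at its right end, and its anchor is the last of its vertices to be deleted. The left end is symmetric. Thus every run except possibly the oldest contains its anchor.

In a matching of cost at most $r$, each vertex of $\zeta$ is matched to a contiguous part of $\tau$ of diameter at most $2r$. If this part met six runs, it would contain four consecutive runs entirely. Two adjacent ones among them contain their anchors, which is a contradiction.
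\end{proof}

Replacing each cell $(i,j)$ of an $r$-path by $(\rho(i),j)$, and dropping repetitions, gives a $3r$-path in the grid of $\hat\tau$ and $\sigma$. Simplifying both curves gives a $5r$-path in the grid of $\hat\tau$ and $\hat\sigma$. In either case we call the result the \emph{image} of the path.

\head{Computing tables.} A pair $i\le i'$ is an \emph{$r$-transition} of $\sigma$ in $\tau$ if $d_F(\tau[i,i'],\sigma)\le r$. Equivalently, $(i,1)\to_r(i',|\sigma|)$. An \emph{$(r,c)$-table} for $(\tau,\sigma)$ is a $cr$-sound table from the bottom row to the top row that lists all $r$-transitions.

\begin{lemma}\label{lem:slab}
For every fixed $\eps>0$ there is a constant $c$ such that, given $r$ and two curves with at most $N$ vertices each, an $(r,c)$-table for them can be computed deterministically in $O(N^{1+\eps})$ time.
\end{lemma}

The proof is in Appendix~\ref{app}. From now on, $c$ denotes this constant and $c_0=3c+2$.

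\section{Overview of the data structure}\label{sec:overview}

The curves are empty at time 0, and time $t$ is the moment after the $t$-th update. We maintain the runs of both curves for the threshold $r$. Vertices and runs carry integer indices that do not change while they exist; an insertion at the left end uses the next smaller index. We keep them in resizable circular arrays with $O(1)$ worst-case time per operation. The grid of $\hat\tau$ and $\hat\sigma$ is the \emph{anchor grid}.

During the next $D$ updates, the curves can change only within $D$ vertices of their present ends. We summarize everything else in a table of size $O(D)$, however long the curves are.

Suppose that at time $t$ the curves occupy the index ranges $[a,a']$ and $[b,b']$, and that both have more than $2D$ vertices. Their \emph{core} of order $D\ge0$ is the rectangle
\[
K(t,D)=[a+D,\,a'-D]\times[b+D,\,b'-D].
\]
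Let $\hat K(t,D)$ be its image in the anchor grid. The vertices of the core, their run indices and their anchors do not change up to time $t+D$. The \emph{ports} of $\hat K(t,D)$ are its entrances within $10D+4$ of its lower left corner and its exits within $10D+4$ of its upper right corner, in both coordinates. For a matching $\pi$ that meets the core, let $\inp(\pi)$ and $\outp(\pi)$ be the images of its first and last cells in the core.

A \emph{summary} for $(t,D)$ is a table on the ports of $\hat K(t,D)$ with two properties.
\begin{enumerate}
\item[(S1)] It is $5c_0r$-sound in the anchor grid.
\item[(S2)] It lists $(\inp(\pi),\outp(\pi))$ for every $r$-matching $\pi$ that exists at some time in $[t,t+D]$ and meets $K(t,D)$.
\end{enumerate}

A summary for $(t,0)$ solves the decision problem. We answer yes if it lists the pair formed by the first and last cells of the anchor grid. If $d_F(\tau,\sigma)\le r$, this pair is listed by (S2). If it is listed, then $d_F(\tau,\sigma)\le(5c_0+4)r$ by (S1) and Lemma~\ref{lem:runs}(a).

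We obtain each summary from an older one of larger order.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Procedure {\sc Extend}}

\textbf{Input:} times $t'\le t$ and orders $D\ge0$, $D'\ge1$ with $(t-t')+D\le D'$, such that both curves have more than $2D$ vertices at time $t$. If both curves had more than $2D'$ vertices at time $t'$, also a summary for $(t',D')$.

\textbf{Output:} a summary for $(t,D)$.}}
\medskip

We will implement {\sc Extend} in $O(D'^{\,1+\eps})$ time. Summaries of order about $2^k$ are then renewed once every $2^k$ updates, at a cost of $O(2^{k\eps})$ per update.

Two points need care. First, a matching may run for a long time along the side of the core before entering it, since many vertices of one curve can be matched to one vertex of the other. Lemma~\ref{lem:runs}(b) shows that this stretch has only $O(D)$ runs, which is why few ports suffice. The core itself must still be defined by counting vertices, because curves within distance $r$ can have very different numbers of runs. Second, the final answer passes through logarithmically many summaries, so we cannot lose even a constant factor in each. All summaries refer to the same anchors, and they are compressed only by Lemma~\ref{lem:graph}(b). This keeps the constant in (S1) fixed.

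\section{Sublinear update time for discrete Fr\'echet distance}

\subsection{Preprocessing a rectangle}

Lemma~\ref{lem:slab} handles paths from the bottom of a rectangle to its top. We also need paths that cut its corners.

\begin{lemma}\label{lem:rect}
Take two curves with at most $N$ vertices each. Mark $O(1)$ rows and columns of their grid, including the four sides. In $O(N^{1+\eps})$ time we can build a graph $H$ whose nodes include all marked $r$-free cells, such that for any two such cells $p$ and $q$,
\[
p\to_r q\quad\Longrightarrow\quad p\text{ reaches }q\text{ in }H\quad\Longrightarrow\quad p\to_{c_0r}q .
\]
\end{lemma}

\begin{proof}
Add an edge for every single step between marked $r$-free cells. The marked lines cut the grid into $O(1)$ rectangles. Split an $r$-path between marked cells at all its marked cells. Every piece that is not a single step passes through the interior of one rectangle, from an entrance to an exit. It therefore suffices to add four gadgets for each rectangle, for the paths from bottom to top, left to right, left to top, and bottom to right. Each gadget has its own internal nodes and is attached only to $r$-free cells.

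The first gadget comes from Lemmas~\ref{lem:slab} and~\ref{lem:graph}(a). Exchanging the curves turns the first gadget into the second, and the third into the fourth. It remains to construct the third.

Let $\tau$ and $\sigma$ now denote the two curves of the rectangle, indexed from 1, and let $M=|\sigma|$. Compute the runs of this curve $\tau$. For $1\le y<M$, let $h(y)$ be the largest power of two that divides $y$. Compute a $(3r,c)$-table for
\[
\bigl(\hat\tau[1,\,10h(y)],\ \sigma[M-y,\,M-y+h(y)]\bigr),
\]
truncating the first range to the length of $\hat\tau$. At most $N/h$ values of $y$ have $h(y)=h$, so this takes $O(N^{1+\eps})$ time in total. Convert the tables to graphs and identify the nodes that stand for the same cell of the grid of $\hat\tau$ and $\sigma$. For $j<M$, join the entrance $(1,j)$ to the node $(1,j)$. Join each node $(u,M)$ to all exits $(i,M)$ with $\rho(i)=u$.

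A walk through this gadget from $(1,j)$ to $(i,M)$ yields a $3cr$-path from $(1,j)$ to $(\rho(i),M)$ in the simplified grid. By Lemma~\ref{lem:runs}(a), $(1,j)\to_{c_0r}(i,M)$.

Conversely, take an $r$-path from $(1,j)$ to $(i,M)$ with $j<M$. Put $y_0=M-j$ and $y_{k+1}=y_k-h(y_k)$ until the value 0 is reached. Split the path at one cell in each row $M-y_k$, using its endpoints in the first and last rows. The numbers $h(y_k)$ are increasing powers of two. So there are at most $2h(y_k)$ rows from row $j$ to row $M-y_{k+1}$. By Lemma~\ref{lem:runs}(b), the path up to that row stays within the first $10h(y_k)$ runs. The image of its $k$-th piece is therefore listed in the table for $y_k$, and the gadget connects $(1,j)$ to $(i,M)$.
\end{proof}

\subsection{Implementation of {\sc Extend}}

We first show that matchings use the ports, and that they rarely avoid the core.

\begin{lemma}\label{lem:ports}
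Let $\pi$ be an $r$-matching at a time in $[t,t+D]$, and suppose that $K=K(t,D)$ is defined.
\begin{enumerate}
\item[(a)] If $\pi$ meets $K$, then $\inp(\pi)$ and $\outp(\pi)$ are ports.
\item[(b)] If $\pi$ avoids $K$, then each curve has at most $12D+5$ runs at the time of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=[i_0,i_1]\times[j_0,j_1]$. At the time of $\pi$, each curve contains its range in $K$, with at most $2D$ vertices before it and at most $2D$ after it. Let $p$ be the first cell of $\pi$ whose column is at least $i_0$ and whose row is at least $j_0$. It lies in column $i_0$ or in row $j_0$. By symmetry, assume that $p=(i_0,j)$. The prefix of $\sigma$ up to $w_j$ is matched to at most $2D+1$ vertices of $\tau$. By Lemma~\ref{lem:runs}(b), it meets at most $10D+5$ runs.

If $\pi$ meets $K$, then $p$ is its first cell in $K$. The image of $p$ lies on the left side of $\hat K(t,D)$, at most $10D+4$ rows above the corner, so it is a port. Reversing the curves proves the same for $\outp(\pi)$.

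If $\pi$ avoids $K$, then $j>j_1$. The suffix of $\sigma$ from $w_j$ has at most $2D$ vertices, so $\sigma$ has at most $12D+5$ runs. This suffix is matched to the suffix of $\tau$ from $v_{i_0}$, which thus meets at most $10D$ runs. Hence $\tau$ has at most $12D$ runs.
\end{proof}

\begin{lemma}\label{lem:extend}
{\sc Extend} can be implemented in $O(D'^{\,1+\eps})$ time. Apart from $O(1)$ values recorded at time $t$, it reads only the given summary and the anchors of $\hat K(t,D)$.
\end{lemma}

\begin{proof}
At time $t$, record the numbers of vertices and runs and the corners of $\hat K=\hat K(t,D)$. There are three cases.

\head{Case 1: both curves have at most $30D'$ runs.} Apply Lemma~\ref{lem:rect} to $\hat K$ with threshold $5r$, and compress the result to a table on the ports by Lemma~\ref{lem:graph}(b). Property (S1) is immediate. For (S2), the image of $\pi$ contains a $5r$-path from $\inp(\pi)$ to $\outp(\pi)$, and these are ports by Lemma~\ref{lem:ports}(a).

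\medskip
In the other two cases, some curve has more than $30D'$ runs at time $t$. It has more than $29D'$ runs throughout $[t,t+D]$.

\head{Case 2: some curve has at most $3D'$ vertices.} This curve has at most $4D'$ vertices throughout $[t,t+D]$. If an $r$-matching existed during this period, the other curve would have at most $20D'$ runs by Lemma~\ref{lem:runs}(b). So there is none, and we return the empty table.

\head{Case 3: both curves have more than $3D'$ vertices.} They had more than $2D'$ vertices at time $t'$, so we are given a summary for $(t',D')$. Let $K'=K(t',D')$ and $\hat K'=\hat K(t',D')$. The inequality $(t-t')+D\le D'$ implies that $[t,t+D]\subseteq[t',t'+D']$ and $K'\subseteq K(t,D)$. Corresponding sides of the two cores are at most $D'+(t-t')\le2D'$ apart. The same holds for their images.

Let $F$ be the part of $\hat K$ within $12D'+4$ of its lower left corner in both coordinates. It contains the entrance ports of both $\hat K$ and $\hat K'$. Mark the sides of $F$, together with the row and the column through the lower left corner of $\hat K'$. Lemma~\ref{lem:rect} with threshold $5r$ gives a graph $H_F$. Construct $H_G$ in the same way for the corresponding part $G$ at the upper right corner. Convert the given summary to a graph $H'$.

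Take disjoint copies of $H_F$, $H'$ and $H_G$. For each $5r$-free entrance port of $\hat K'$, add an edge from its node in $H_F$ to its node in $H'$. For each $5r$-free exit port of $\hat K'$, add an edge from its node in $H'$ to its node in $H_G$. Represent the entrance ports of $\hat K$ by their nodes in $H_F$ and its exit ports by their nodes in $H_G$; ports that are not $5r$-free are isolated. Every walk from an entrance port to an exit port corresponds to a concatenation of three $5c_0r$-paths. So Lemma~\ref{lem:graph}(b) produces a table that satisfies (S1).

For (S2), let $\pi$ be an $r$-matching at a time in $[t,t+D]$. As $29D'\ge12D'+5$, Lemma~\ref{lem:ports}(b) shows that $\pi$ meets $K'$. Let $\inp'(\pi)$ and $\outp'(\pi)$ refer to $K'$. The image of $\pi$ visits $\inp(\pi)$, $\inp'(\pi)$, $\outp'(\pi)$ and $\outp(\pi)$ in this order, and all four are ports by Lemma~\ref{lem:ports}(a). The first two are connected in $H_F$ and the last two in $H_G$. The middle two are connected in $H'$, by (S2) for the given summary. Hence our table lists $(\inp(\pi),\outp(\pi))$.

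\medskip
All rectangles given to Lemma~\ref{lem:rect} lie in $\hat K$ and have sides of length $O(D')$. The stated bounds follow.
\end{proof}

\subsection{Scheduling the summaries}

We rebuild in the background, in the manner of~\cite{OL81}. For $k\ge0$, put $D_k=4\cdot2^k$. At every time $t$ divisible by $2^k$ at which both curves have more than $2D_k$ vertices, we start a \emph{job} of level $k$. It computes a summary for $(t,D_k)$ by calling {\sc Extend} with
\[
D'=D_{k+1},\qquad t'=\bigl(\lfloor t/2^{k+1}\rfloor-1\bigr)\,2^{k+1}.
\]
The curves count as empty at negative times. The work of the job is spread evenly over the next $2^k$ updates.

The call is legal, because $t-t'<2^{k+2}=D_k$ gives $(t-t')+D_k\le D_{k+1}$. If both curves had more than $2D_{k+1}$ vertices at time $t'$, then a job of level $k+1$ started at $t'$ and finished by time $t'+2^{k+1}\le t$. We keep its output until time $t'+2^{k+2}$, when all jobs that use it have finished. Finally, the anchors that our job reads stay unchanged until time $t+D_k$, so later updates do not disturb it.

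After the $t$-th update, we first advance the running jobs and start the new ones. If both curves are nonempty, we then call {\sc Extend} with $D=0$, $D'=D_0$ and $t'=t-1$. This takes $O(1)$ time and yields the answer, as explained in Section~\ref{sec:overview}.

By Lemma~\ref{lem:extend}, a job of level $k$ costs $O(D_k^\eps)$ per update. While it runs, both curves have more than $D_k$ vertices. The costs of the running jobs thus form a geometric sum of $O(m^\eps)$. We obtain our main result with $C=5c_0+4$.

\begin{theorem}\label{thm:decide}
For every fixed $\eps>0$ there is a constant $C$ with the following property. Given $r>0$, a deterministic data structure maintains two curves in any metric space under insertions and deletions of vertices at their ends. After each update that leaves both curves nonempty, it answers yes if $d_F(\tau,\sigma)\le r$ and no if $d_F(\tau,\sigma)>Cr$. The update takes $O(m^\eps)$ time in the worst case, where $m$ is the current size of the shorter curve.
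\end{theorem}

Now suppose that all positive distances lie in a known range $[\delta,\Delta\delta]$ with $\Delta\ge2$. Run one copy for each threshold $r_i=2^i\delta/(2C)$, from $i=0$ until $r_i\ge\Delta\delta$. Let $r_i$ be the smallest threshold that is answered yes. If $i=0$, then $d_F(\tau,\sigma)\le\delta/2$, so the distance is zero. Otherwise $r_i/2<d_F(\tau,\sigma)\le Cr_i$.

\begin{theorem}\label{thm:value}
If all positive distances lie in a known range $[\delta,\Delta\delta]$, a $2C$-approximation of $d_F(\tau,\sigma)$ can be maintained deterministically in $O(m^\eps\log\Delta)$ worst-case time per update.
\end{theorem}

\section{Optimal trade-off for subcurve queries}

Let $\tau$ and $\sigma$ be static curves with at most $n$ vertices each, and fix $r>0$. A query names two subcurves $\tau[a,a']$ and $\sigma[b,b']$. An \emph{$\alpha$-approximate} answer is yes if their distance is at most $r$ and no if it exceeds $\alpha r$.

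\head{Data structure.} Fix an integer $\mu\in[1,n]$. We work in the grid of $\hat\tau$ and $\sigma$. Call the rows $1,\mu+1,2\mu+1,\ldots$ \emph{stations}. For any two consecutive stations $x$ and $x+\mu$, compute a $(3r,c)$-table for $(\hat\tau,\sigma[x,x+\mu])$. Chain the graphs of these tables into a graph $\Lambda$ that has a node $(u,x)$ for each column $u$ and station $x$. This takes $O(n^{2+\eps}/\mu)$ time.

Build a balanced search tree on the stations. Each tree node has a range of consecutive stations, whose median $z$ is its \emph{pivot}. For each tree node we store the following, where $x\le z\le y$ are stations in its range.
\begin{itemize}
\item $J(u,x)$ is the smallest interval containing all columns $k$ such that $(u,x)$ reaches $(k,z)$ in $\Lambda$. Similarly, $J'(u,y)$ is the smallest interval containing all $k$ such that $(k,z)$ reaches $(u,y)$.
\item $\lambda(k)$ is the lowest station in the range from which $(k,z)$ is reachable, and $\lambda'(k)$ is the highest station in the range that $(k,z)$ reaches.
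\item A three-dimensional range tree stores the points $(k,\lambda(k),\lambda'(k))$.
\end{itemize}
The intervals and the values $\lambda,\lambda'$ are found by ordered graph searches, as in Lemma~\ref{lem:graph}(b). Each station lies in $O(\log n)$ ranges, so this step takes $\tilde O(n^2/\mu)$ time.

\head{Query algorithm.} Suppose first that $b'-b\le2\mu$. If $\tau[a,a']$ meets more than $5(2\mu+1)$ runs, answer no, which is correct by Lemma~\ref{lem:runs}(b). Otherwise compute a $(3r,c)$-table for $(\hat\tau[\rho(a),\rho(a')],\sigma[b,b'])$, and answer yes if it lists $(\rho(a),\rho(a'))$.

Now let $b'-b>2\mu$. Let $x$ and $y$ be the first and last stations in $[b,b']$. Compute a $(3r,c)$-table for $(\hat\tau[\rho(a),\rho(a)+5\mu],\sigma[b,x])$, truncating the range if necessary. Let $S$ be the set of columns $u$ for which it lists $(\rho(a),u)$. Symmetrically, use $\sigma[y,b']$ to compute a set $S'$ of columns $u$ for which $(u,\rho(a'))$ is listed.

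Find a tree node whose range contains $x$ and $y$ and whose pivot satisfies $x\le z\le y$. Answer yes if there is a column $k$ with
\begin{equation}\label{eq:test}
k\in\bigcup_{u\in S}J(u,x),\qquad k\in\bigcup_{u\in S'}J'(u,y),\qquad \lambda(k)\le x,\qquad \lambda'(k)\ge y .
\end{equation}
The two unions intersect in $O(\mu)$ intervals, and each interval needs one range emptiness query. The query time is $O(\mu^{1+\eps}+\mu\log^3n)$.

\begin{theorem}\label{thm:sub}
For every fixed $\eps>0$ and every integer $\mu\in[1,n]$, two curves with at most $n$ vertices each can be preprocessed deterministically in $O(n^{2+\eps}/\mu)$ time so that subcurve queries are answered $c_0$-approximately in $O(\mu n^\eps)$ time.
\end{theorem}

\begin{proof}
The running times were shown above, and the case $b'-b\le2\mu$ follows from Lemmas~\ref{lem:runs} and~\ref{lem:slab}. Assume that $b'-b>2\mu$.

Suppose that the two subcurves have an $r$-matching. Choose one of its cells in each station from $x$ to $y$. The first and last pieces of the matching each span at most $\mu$ rows, and hence at most $5\mu$ runs. So the images of the chosen cells start in $S$, end in $S'$, and lie on a walk in $\Lambda$. The column of the image in station $z$ satisfies~\eqref{eq:test}.

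Conversely, let $k$ satisfy~\eqref{eq:test}, with $k\in J(u,x)$ for some $u\in S$. If $x=z$, then $k=u$. Otherwise, $\lambda(k)\le x$ means that some cell of station $x$ reaches $(k,z)$ in $\Lambda$. Lemma~\ref{lem:cross} then gives $(u,x)\to_{3cr}(k,z)$. In both cases $(\rho(a),b)\to_{3cr}(k,z)$. The mirror argument gives $(k,z)\to_{3cr}(\rho(a'),b')$. By Lemma~\ref{lem:runs}(a), the distance between the subcurves is at most $c_0r$.
\end{proof}

\head{Lower bound.} We now count only distance evaluations, which are an algorithm's only access to the metric.

\begin{theorem}\label{thm:lower}
Let $\alpha,\mu\ge1$ and $n\ge7\alpha\mu$ be integers. Consider a randomized data structure for two curves of size $n$ in arbitrary metric spaces that answers each subcurve query $\alpha$-approximately with probability at least $2/3$. If a query uses at most $\mu/10$ distance evaluations, then the preprocessing needs $\Omega(n^2/(\alpha^2\mu))$ of them in the worst case.
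\end{theorem}

\begin{proof}
The metric space is a union of rays with a common origin. Points at heights $h$ and $h'$ are at distance $|h-h'|$ if they lie on the same ray, and $h+h'$ otherwise. Put $r=3\mu$, $L=\alpha r$ and $N=\lfloor n/(7\alpha\mu)\rfloor$.

The curve $\tau$ consists of $N$ blocks $X_a=(x_{a,0},\ldots,x_{a,2L})$, and $\sigma$ consists of $N$ blocks $Y_b=(y_{b,0},\ldots,y_{b,2L})$. Pad both curves to size $n$ with points on fresh rays. The points $x_{a,i}$ and $y_{b,i}$ have height $1+\min(i,2L-i)$. In the \emph{base instance}, all points lie on different rays. The middle vertex of a block is then at distance more than $L$ from every other point, so $d_F(X_a,Y_b)>\alpha r$ for all $a$ and $b$.

For $a,b\in\{1,\ldots,N\}$ and $s\in\{1,\ldots,\mu\}$, the instance $(a,b,s)$ moves $y_{b,i}$ to the ray of $x_{a,i+s}$ for $0\le i\le2L-s$, keeping its height. Match $y_{b,i}$ to $x_{a,i+s}$ for these $i$. Match the first $s$ vertices of $X_a$ to $y_{b,0}$ and the last $s$ vertices of $Y_b$ to $x_{a,2L}$. The cost is at most $s+1\le r$. This instance differs from the base instance only in the distances of the pairs $(x_{a,i+s},y_{b,i})$. Each pair of points is affected by at most one triple $(a,b,s)$.

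Suppose that the preprocessing uses at most $N^2\mu/10$ evaluations. Choose $(a,b,s)$ uniformly at random. Run the data structure on the base instance and on the instance $(a,b,s)$ with the same random bits, and query $(X_a,Y_b)$. On the base instance, the preprocessing is independent of $(a,b,s)$, so it evaluates an affected pair with probability at most $1/10$. The query is independent of $s$, so it does so with probability at most $1/10$. The two executions therefore differ with probability at most $1/5$. But both answers are correct with probability at least $1/3$, and then they differ. This contradiction shows that more than $N^2\mu/10=\Omega(n^2/(\alpha^2\mu))$ evaluations are needed.
\end{proof}

\begin{corollary}\label{cor}
Consider an $\alpha$-approximate decision structure for arbitrary metric spaces that supports appending a vertex and deleting a whole prefix or suffix in one operation. On curves of size at most $n$, it needs $\Omega(\sqrt n/\alpha)$ time per operation in the worst case.
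\end{corollary}

\begin{proof}
Suppose that each operation uses at most $U$ evaluations, for an integer $U\ge1$. We can preprocess two curves with $2n$ operations and answer one subcurve query with four more. Put $\mu=40U$. If $n<7\alpha\mu$, then $U=\Omega(n/\alpha)$. Otherwise the proof of Theorem~\ref{thm:lower}, which makes only one query, gives $2nU=\Omega(n^2/(\alpha^2U))$.
\end{proof}

\section{Discussion and future works}

We have shown that a constant approximation of the discrete Fr\'echet distance can follow two sliding windows in $O(m^\eps)$ time per step. For windows that jump, the optimal product of preprocessing time and query time is quadratic, up to factors $n^\eps$. Our ratio $C=15c+14$ is linear in the ratio $c$ of the static subroutine. Any improvement of that subroutine carries over, but at present $c$ is doubly exponential in $1/\eps$.

We do not handle edits in the middle of a curve. A matching can cross the edited row at linearly many places, and then our bound on the number of ports fails. Whether such edits admit a constant approximation in strongly sublinear time remains open. We also leave open the extension to the continuous Fr\'echet distance, the removal of $\log\Delta$ from Theorem~\ref{thm:value}, and whether Theorem~\ref{thm:lower} has an analogue in Euclidean space of fixed dimension.

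\appendix
\section{Computing a table in near-linear time}\label{app}

We prove Lemma~\ref{lem:slab}. Fix an integer $s\ge2$ with $s>3/\eps$. Put $B=\max(2,\lceil N^{1/s^2}\rceil)$ and $h_k=B^k+1$.

For $1\le k\le s^2$, a \emph{host of level $k$} is a pair $(\tau,r)$ with $|\tau|\le10h_k$. We preprocess a host so that, for any curve $\sigma$ with $|\sigma|\le h_k$, a query returns an $(r,c_k)$-table for $(\tau,\sigma)$. For $k\le s$, we do no preprocessing and set $c_k=1$. A query applies Lemma~\ref{lem:graph}(b) to the graph of all $r$-free cells, in $\tilde O(B^{2k})$ time.

We use the following fact repeatedly. Cut a curve $\zeta$ into pieces $\zeta_1,\ldots,\zeta_g$, where consecutive pieces share an endpoint. Then $(i_0,i_g)$ is an $r$-transition of $\zeta$ if and only if there are $i_1,\ldots,i_{g-1}$ such that each $(i_{j-1},i_j)$ is an $r$-transition of $\zeta_j$.

\head{Windows.} Take a host $(\tau,r)$ of level $k$ and a level $\ell<k$. Compute the runs of $\tau$ for $r$. Cut $\hat\tau$ into \emph{zones} of $5h_\ell$ anchors, the last possibly shorter. The \emph{window} $W_i$ consists of zone $i$ and, if it exists, zone $i+1$. There are $O(B^{k-\ell})$ windows, and each $(W_i,3r)$ is a host of level $\ell$.

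\begin{lemma}\label{lem:window}
Suppose that these hosts are preprocessed, and let $|\zeta|\le h_\ell$.
\begin{enumerate}
\item[(a)] From the answer to the query $\zeta$ on $W_i$, we either obtain a subcurve of $\tau$ within distance $(3c_\ell+2)r$ of $\zeta$, or learn that no $r$-transition of $\zeta$ starts in a run of zone $i$.
\item[(b)] From the answers on all windows, we obtain an $(r,3c_\ell+2)$-table for $(\tau,\zeta)$ in $\tilde O(|\tau|)$ additional time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,x')$ be an $r$-transition with $\rho(x)$ in zone $i$. By Lemma~\ref{lem:runs}(b), $(\rho(x),\rho(x'))$ is a $3r$-transition inside $W_i$, so it is listed. Conversely, suppose that a window lists $(u,u')$. By Lemma~\ref{lem:runs}(a), every pair $x\le x'$ with $\rho(x)=u$ and $\rho(x')=u'$ is a $(3c_\ell+2)r$-transition. This proves (a).

For (b), merge the tables of the windows into a table $(\hat V,\hat J)$ for $(\hat\tau,\zeta)$ by Lemma~\ref{lem:graph}. Set $V=\{x':\rho(x')\in\hat V\}$ and $J(x)=\{x'\ge x:\rho(x')\in\hat J(\rho(x))\}$. Each $J(x)$ is an interval, and the two observations above apply to this table.
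\end{proof}

\head{Data structure.} Let $k>s$. Put $e=(3c_{k-1}+2)r$, $r'=r+e$ and $c'=3c_{k-s}+2$. Recursively preprocess the level-$(k-1)$ windows of $(\tau,r)$ and the level-$(k-s)$ windows of $(\tau,r')$. Cut $\tau$ into $O(B^s)$ \emph{blocks} of at most $h_{k-s}$ vertices, where consecutive blocks share an endpoint. For each block $\zeta$, store an $(r',c')$-table for $(\tau,\zeta)$, computed by Lemma~\ref{lem:window}(b).

\head{Query algorithm.} Cut $\sigma$ into $g\le B$ pieces $\sigma_1,\ldots,\sigma_g$ of at most $h_{k-1}$ vertices, again sharing endpoints.

We first find for each piece a \emph{surrogate} $Z_j$, which is a subcurve of $\tau$ with $d_F(Z_j,\sigma_j)\le e$. Keep a cursor $i$ on the level-$(k-1)$ windows, starting at the first. For $j=1,\ldots,g$, apply Lemma~\ref{lem:window}(a) to $\sigma_j$ and $W_i$, and advance the cursor after each failure until a surrogate is found. The cursor never moves back, so there are $O(B)$ queries in total.

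If the cursor passes the last window, return the empty table. To justify this, suppose that $\sigma$ has an $r$-transition. It splits into $r$-transitions of the pieces, which start in zones $z_1\le\cdots\le z_g$. The test for $\sigma_j$ succeeds on $W_{z_j}$. By induction, the cursor is at most $z_j$ while $\sigma_j$ is processed, so it does not pass the last window.

Next, cut each $Z_j$ at the block boundaries into whole blocks and at most two partial blocks. The whole blocks have stored tables. Compute $(r',c')$-tables for the partial blocks by Lemma~\ref{lem:window}(b). Chain the graphs of all these tables in order, first within each $Z_j$ and then over $j$. Compress the chain by Lemma~\ref{lem:graph}(b) and return the result.

\head{Analysis.} By the triangle inequality, every $r$-transition of $\sigma_j$ is an $r'$-transition of $Z_j$. So its endpoints are connected in the $j$-th part of the chain. Every pair connected in that part is a $c'r'$-transition of $Z_j$, and hence a $(c'r'+e)$-transition of $\sigma_j$. The output is therefore an $(r,c_k)$-table with
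\[
c_k=(3c_{k-s}+2)(3c_{k-1}+3)+3c_{k-1}+2 .
\]
This constant depends only on $k$ and $s$.

Let $T_k$ and $S_k$ be the query and preprocessing times at level $k$. A query makes $O(B)$ queries of level $k-1$. It handles at most $2B$ partial blocks, each with $O(B^s)$ queries of level $k-s$. It chains $O(B^{s+1})$ tables of size $O(B^k)$. Thus, for $k>s$,
\begin{align*}
T_k&=O\bigl(B\,T_{k-1}+B^{s+1}T_{k-s}\bigr)+\tilde O(B^{k+s+1}),\\
S_k&=O\bigl(B\,S_{k-1}+B^sS_{k-s}+B^{2s}T_{k-s}\bigr)+\tilde O(B^{k+s}).
\end{align*}
For $k\le s$ we have $T_k=\tilde O(B^{k+s})$ and $S_k=0$. There are only $s^2$ levels, so induction gives
\[
T_k=\tilde O\bigl(B^{k+k/s+s+1}\bigr),\qquad S_k=\tilde O\bigl(B^{k+k/s+2s}\bigr).
\]
At level $k=s^2$ we have $h_k\ge N$, and both bounds are $\tilde O(B^{s^2+3s})=\tilde O(N^{1+3/s})=O(N^{1+\eps})$. This proves Lemma~\ref{lem:slab} with $c=c_{s^2}$. \qed

\end{document}
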